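# When is the order topology Hausdorff, and when is it linear?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the order topology of an Archimedean vector lattice is Hausdorff if and only if the lattice admits a Hausdorff order continuous locally solid topology. The order topology of a Boolean algebra is Hausdorff if and only if its completion is a product of Maharam algebras. No completeness or chain condition is assumed. We then determine all complete Boolean algebras whose operations are continuous in the order topology. For the $\kappa$-th power of the Lebesgue measure algebra, this happens exactly when $\kappa$ is less than the additivity of Lebesgue measure. Finally, we determine which Banach lattices with the countable sup property have a linear order topology.

## 1. Introduction

Throughout, $G$ is an Archimedean (hence abelian) lattice-ordered group. This covers Archimedean vector lattices. It also covers Boolean algebras, since a Boolean algebra with Stone space $S$ is the interval $[0,1]$ of $C(S,\mathbb Z)$.

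Write $D\downarrow0$ if $D$ is downward directed with infimum $0$. A net $(x_i)$ *order converges* to $x$ if there is $D\downarrow 0$ such that, for each $d\in D$, eventually $|x_i-x|\le d$. The sets closed under order limits are the closed sets of the *order topology* $\tau_o$. The usual variants of order convergence give the same topology [1].

A map into a topological space is order continuous exactly when it is $\tau_o$-continuous. Bilokopytov [5, 6] studies the relation between order continuity and topological continuity for positive operators and homomorphisms. Underlying that subject is the question of how well $\tau_o$ behaves. When does it separate points, and when is it compatible with the algebraic operations?

### Previous results

Birkhoff asked whether the operations of a complete Boolean algebra are jointly continuous for $\tau_o$ [8, Problem 77]. Floyd [10] showed that they need not be, and that $\tau_o$ need not be Hausdorff.

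A *submeasure* is a monotone subadditive real function vanishing at $0$. A *Maharam algebra* is a complete Boolean algebra with a strictly positive order continuous submeasure. Equivalently, it is a $\sigma$-complete algebra with a strictly positive $\sigma$-order continuous submeasure.

The strongest previous results concern complete algebras with the countable chain condition (ccc), where $\tau_o$ is determined by sequences. Building on Maharam [13], Balcar, Główczyński and Jech [2] proved that such an algebra is Hausdorff if and only if it is a Maharam algebra. Balcar, Jech and Pazák [3] proved a corresponding decomposition theorem for complete ccc algebras.

For vector lattices, $\tau_o$ is the norm topology on an order continuous Banach lattice, and is neither Hausdorff nor linear on $C[0,1]$ [15, §10]. On bounded parts of a von Neumann algebra it is the $\sigma$-strong topology if the algebra is $\sigma$-finite [9] or atomic [1]. The von Neumann–Maharam problem for vector lattices is the subject of [7]. I know of no earlier characterization of the Hausdorff case without countability assumptions, or of the Banach lattices with linear order topology.

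### New results

A *Riesz pseudonorm* is a subadditive map $\rho:G\to[0,\infty)$ with $\rho(0)=0$ such that $|x|\le|y|$ implies $\rho(x)\le\rho(y)$. Let $\mathcal P$ be the set of those that are order continuous, meaning that $\inf\rho(D)=0$ whenever $D\downarrow0$. Let $\lambda\subseteq\tau_o$ be the topology they generate. It is the finest order continuous locally solid topology on $G$. Put
$$N=\{x:\rho(x)=0\text{ for all }\rho\in\mathcal P\}.$$

**Theorem A.**

1. Points $x,y\in G$ have disjoint $\tau_o$-neighbourhoods if and only if $x-y\notin N$. Thus $\tau_o$ is Hausdorff if and only if $G$ admits a Hausdorff order continuous locally solid topology.
2. An arbitrary map from $G$ into a regular topological space is order continuous if and only if it is $\lambda$-continuous on every order interval.
3. A Boolean algebra has Hausdorff order topology if and only if its completion is a product of Maharam algebras. An Archimedean vector lattice has Hausdorff order topology if and only if its Boolean algebra of bands is such a product.

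For example, if $X$ is a Tychonoff space, then $C(X)$ has Hausdorff order topology exactly when the regular open algebra of $X$ is a product of Maharam algebras. Todorcevic's characterization of Maharam algebras [17] makes the criterion purely algebraic. By Talagrand's example [16], submeasures cannot be replaced by measures. Theorem 6 below is a sequential version.

A subset of a Boolean algebra is *dense* if every nonzero element dominates a nonzero member of it. A complete algebra is *weakly $(\kappa,\infty)$-distributive* if every intersection of at most $\kappa$ dense ideals is dense. The next theorem determines exactly when Birkhoff's question has a positive answer.

**Theorem B.** For a complete Boolean algebra $B$, the following are equivalent.

- (a) The Boolean operations are jointly continuous for $\tau_o$.
- (b) $\tau_o$ is regular.
- (c) $B\cong 2^\Gamma\times\prod_{\alpha<\kappa}M_\alpha$ for some set $\Gamma$ and cardinal $\kappa$, where each $M_\alpha$ is a nontrivial, atomless, weakly $(\kappa,\infty)$-distributive Maharam algebra.

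In particular, the $\kappa$-th power of the Lebesgue measure algebra satisfies (a) if and only if $\kappa<\operatorname{add}(\mathcal N)$, the additivity of the null ideal. For $\kappa=\omega_1$, this is independent of ZFC.

A vector lattice has the *diagonal property* if, whenever $(y_{n,k})_k$ is order null for each $n$, some sequence $(y_{n,k(n)})_n$ is order null. It is *atomic* if every nonzero positive element dominates an atom. It has the *countable sup property* if every set with a supremum has a countable subset with the same supremum.

**Theorem C.**

1. If addition on an Archimedean vector lattice $E$ is jointly $\tau_o$-continuous, then $\tau_o=\lambda$. Moreover, either $E$ has the diagonal property, or $E$ is atomic and Dedekind $\sigma$-complete.
2. A Banach lattice with the countable sup property has linear order topology if and only if one of the following holds:
   - (i) its norm is order continuous;
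   - (ii) it is atomic and Dedekind complete, and every norm bounded sequence has an order bounded subsequence.

   The "only if" part holds for all Banach lattices.
3. A Banach lattice that is separable, or is not atomic, has linear order topology if and only if its norm is order continuous. For compact Hausdorff $K$, the order topology of $C(K)$ is linear if and only if $K\cong\beta\Gamma$ for a discrete set $\Gamma$.

The countable sup property cannot be omitted from the "if" part of (2), as Example 11 shows. Which lattices of type (ii) without that property have linear order topology is not fully determined here.

The recursion in Lemma 2 comes from [2, Lemma 4.11]. That lemma uses countable suprema and a base of downward closed open sets, obtained from the Fréchet property. The main new step here is to dispense with both. Lemma 9 adapts a known argument with fans in topological groups (see [4]). Sufficiency in Theorem C(2) adapts the Banach–Dieudonné argument.

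## 2. Preliminaries

Let $\widehat G$ be the Dedekind completion of $G$. Each of its elements is the supremum of the elements of $G$ below it and the infimum of those above it. An *ideal* of $G$ is a solid subgroup. The set $N$ is an order closed ideal, and $\mathcal P$ is closed under finite sums. We use the following standard facts.

**(F1)** If $\delta_i\downarrow0$ in $\widehat G$, then $\{d\in G:d\ge\delta_i\text{ for some }i\}\downarrow0$. Hence order convergence in $G$ can be checked with dominating nets in $\widehat G$. In particular, order bounded disjoint sequences are order null.

**(F2)** The group and lattice operations preserve order convergence. Therefore maps of *one* variable built from these operations and constants are $\tau_o$-continuous. Points and order intervals are closed. The subspace topology on an interval is its own order topology.

**(F3)** Let $J$ be an ideal and $z\ge0$. If every $0<y\le z$ dominates a nonzero element of $J_+$, then $J\cap[0,z]\uparrow z$.

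To see (F3), suppose that $z'<z$ is an upper bound, and choose $0<u\le z-z'$ in $J$. Induction gives $nu\le z$ for all $n$, contradicting the Archimedean property.

**Lemma 1.** Let $V_0\supseteq V_1\supseteq\cdots$ be solid subsets of $G$ with $V_{n+1}+V_{n+1}+V_{n+1}\subseteq V_n$. Suppose each $V_n$ meets every $D\downarrow0$. Then some $\rho\in\mathcal P$ satisfies $\{\rho<1\}\subseteq V_0$.

*Proof.* This is the Birkhoff–Kakutani construction. Put $g=2$ outside $V_0$, and $g(x)=\inf\{2^{-n}:x\in V_n\}$ on $V_0$. Then $g(x+y+z)\le2\max\{g(x),g(y),g(z)\}$. The usual induction, splitting a sum at half its total weight, gives $g(\sum x_i)\le2\sum g(x_i)$. Hence the infimum over finite sums
$$\rho(x)=\inf\Big\{\sum g(x_i):|x|\le\sum|x_i|\Big\}$$
is a Riesz pseudonorm with $g/2\le\rho\le g$. Both assertions follow. ∎

## 3. Constructing pseudonorms from open sets

Fix $e\in G_+$, and put $L=[0,e]$ and $x\oplus y=(x+y)\wedge e$. Let $\mathcal W$ be the family of relatively $\tau_o$-open subsets of $L$ containing $0$. These sets need not be downward closed. By (F1):

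**(P)** If $e\ge\delta_m\downarrow0$ in $\widehat G$ and $W\in\mathcal W$, then some $a\in W$ dominates some $\delta_m$.

We use the following recursion. Start with $W_1=W\in\mathcal W$. Given $W_n$, choose $x_n^1,\dots,x_n^k\in W_n$, and set
$$W_{n+1}=\{y\in W_n:y\vee x_n^j\in W_n\text{ for all }j\le k\}.$$
By (F2), $W_{n+1}\in\mathcal W$. Backward induction shows that
$$x_{n_1}^{j_1}\vee\dots\vee x_{n_r}^{j_r}\in W\quad\text{whenever } n_1<\dots<n_r\text{ and }j_1,\dots,j_r\le k.\tag{1}$$

Define
$$S(W)=\{x\in L:x\le w+w'\text{ for some }w,w'\in W\}.$$

**Lemma 2.** For every $W\in\mathcal W$ and $k\ge1$, there is $W'\in\mathcal W$ such that $x^1\oplus\dots\oplus x^k\in S(W)$ for all $x^1,\dots,x^k\in W'$.

*Proof.* We have $x^1\oplus\dots\oplus x^k\le\bigvee_j\big((kx^j)\wedge e\big)$, and $x\mapsto(kx)\wedge e$ is continuous. It therefore suffices to prove the lemma with $\vee$ in place of $\oplus$.

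Suppose that version fails. We can then run the recursion so that
$$t_n:=x_n^1\vee\dots\vee x_n^k\notin S(W)\quad\text{for every }n.$$
In $\widehat G$, put $s_m^j=\sup_{n\ge m}x_n^j$ and $s^j=\inf_m s_m^j$.

We choose integers $1=m_0<m_1<\dots<m_k$ and elements $a_1,\dots,a_k\in L$ such that
$$r_j:=a_1\oplus\dots\oplus a_j\in W,\qquad s^j\le b_j+a_j,\quad\text{where } b_j:=\bigvee_{m_{j-1}\le n<m_j}x_n^j.$$
Start with $r_0=0$. At step $j$, the elements
$$\delta_m=s^j_{m_{j-1}}-\bigvee_{m_{j-1}\le n<m}x_n^j\qquad(m>m_{j-1})$$
decrease to $0$. The set $\{a\in L:r_{j-1}\oplus a\in W\}$ belongs to $\mathcal W$. By (P), it contains some $a_j\ge\delta_{m_j}$. This completes the step.

Next, $\bigvee_j(s_n^j-s^j)\downarrow0$. Another application of (P) gives $n$ and $a\in L$ with $r_k\oplus a\in W$ and $s_n^j\le s^j+a$ for all $j$.

The blocks $[m_{j-1},m_j)$ are disjoint, so $w=b_1\vee\dots\vee b_k$ belongs to $W$ by (1). For every $j$,
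$$x_n^j\le s^j+a\le w+a_1+\dots+a_k+a.$$
Since also $t_n\le e$, we obtain $t_n\le w+(r_k\oplus a)$. Thus $t_n\in S(W)$, a contradiction. ∎

**Lemma 3.** For every $W\in\mathcal W$, some $\rho\in\mathcal P$ satisfies $\{x\in L:\rho(x)<1\}\subseteq S(W)$.

*Proof.* Put $U_0=W$. Obtain $U_{n+1}\subseteq U_n$ by applying Lemma 2 to $U_n$ with $k=6$. The sets
$$V_n=\{x\in G:|x|\wedge e\in S(U_n)\}$$
are solid. The inequality
$$|x+y+z|\wedge e\le(|x|\wedge e)\oplus(|y|\wedge e)\oplus(|z|\wedge e)$$
gives $V_{n+1}+V_{n+1}+V_{n+1}\subseteq V_n$. If $D\downarrow0$, then $d\wedge e\in U_n$ for some $d\in D$, so $d\in V_n$. Apply Lemma 1. ∎

**Proposition 4.** If $e\in N_+$, then every $W\in\mathcal W$ contains a sequence that order converges to $e$.

*Proof.* Let $U\in\mathcal W$, and apply Lemma 3 to $\{w\in L:(2w)\wedge e\in U\}$. We obtain $w,w'$ in this set with $e\le w+w'\le2w\vee2w'$. Hence $e$ is the join of two members of $U$.

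Since $U$ was arbitrary, we can run the recursion with $x_n,y_n\in W_n$ satisfying $x_n\vee y_n=e$. Put $X_m=x_1\vee\dots\vee x_m$ and $X=\sup_mX_m\in\widehat G$. By (1), $w_m=X_m\vee y_{m+1}$ belongs to $W$. Since $e=X_{m+1}\vee y_{m+1}$,
$$0\le e-w_m\le X_{m+1}-X_m\le X-X_m\downarrow0.\qquad∎$$

## 4. Proof of Theorem A

For $u\ge0$, write $T_uv=(v\wedge u)\vee(-u)$. Both $T_uv$ and $v-T_uv$ belong to $[v\wedge0,v\vee0]$, and
$$|T_uv|=|v|\wedge u,\qquad|v-T_uv|=(|v|-u)^+.$$

### Part (1)

If $x-y\notin N$, then $x$ and $y$ already have disjoint $\lambda$-neighbourhoods.

Suppose $z=x-y\in N$. The continuous map $t\mapsto y+T_tz$ on $[0,|z|]$ sends $0$ to $y$ and $|z|$ to $x$. By Proposition 4, $x$ lies in the closure of every open neighbourhood of $y$. ∎

### Part (2)

Call $u\in G_+$ *controlled by* $\rho\in\mathcal P$ if $0\le y\le u$ and $\rho(y)=0$ imply $y\in N$. By Riesz decomposition, the controlled elements form the positive cone of an ideal.

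Every $z>0$ dominates a nonzero controlled element. This is clear if $z\in N$. Otherwise choose $\rho\in\mathcal P$ with $\rho(z)>0$. By (F3) and order continuity, some $0<u\le z$ dominates no nonzero positive element of $\ker\rho$, and this $u$ is controlled. By (F3) again, every positive element is the supremum of the controlled elements below it.

**Proposition 5.** Let $I$ be an order interval and let $V\subseteq I$ be relatively $\tau_o$-open. Then $V$ has the same closure in $I$ for $\tau_o$ and for $\lambda$.

*Proof.* Write $\overline V$ for the $\tau_o$-closure. After a translation, it suffices to assume that $0\in I$ lies in the $\lambda$-closure of $V$, and to prove that $0\in\overline V$.

We choose $v_n\in V$ and $\rho_n\in\mathcal P$ such that $|v_n|$ is controlled by $\rho_n$ and
$$\rho_i(v_n)\le2^{-n}\qquad(i<n).$$
To do so, first choose $v\in V$ satisfying these inequalities. As controlled elements $u$ increase to $|v|$, the net $T_uv$ order converges to $v$ in $I$. Since $V$ is open, we can take $v_n=T_uv$ for a suitable $u$.

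In $\widehat G$, put $s_m=\sup_{n\ge m}|v_n|$ and $s=\inf_m s_m$. Let $Y=\{y\in G:0\le y\le s\}$, so that $Y\uparrow s$. We claim that $Y\subseteq N$. For $y\in Y$ and every $m$,
$$y\wedge(|v_m|\vee\dots\vee|v_l|)\uparrow y\qquad(l\to\infty).\tag{2}$$
Thus $\rho_i(y)\le\sum_{n\ge m}2^{-n}$ for all $m>i$, so $\rho_i(y)=0$. It follows that $y\wedge|v_i|\in N$ for every $i$. Now (2) with $m=1$ gives $y\in N$.

For $y\in Y$, apply Proposition 4 to the open set $\{t\in[0,y]:v_n-T_tv_n\in V\}$. It gives $v_n-T_yv_n\in\overline V$. Finally,
$$|v_n-T_yv_n|=(|v_n|-y)^+\le s_n-y,$$
and the right side decreases to $0$ along $\mathbb N\times Y$. Hence $0\in\overline V$. ∎

Let $f$ be an order continuous map from $I$ to a regular space $Z$. Take $x\in I$ and a closed neighbourhood $C$ of $f(x)$. The open set $f^{-1}(Z\setminus C)$ does not have $x$ in its $\tau_o$-closure. By Proposition 5, it misses a $\lambda$-neighbourhood of $x$. Thus $f$ is $\lambda$-continuous on $I$.

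Conversely, an order convergent net is $\lambda$-convergent, and some interval contains its limit and a tail. This proves (2). ∎

Applying the same argument to the identity map of $I$ gives
$$\tau_o|_I\text{ is regular}\iff\tau_o|_I=\lambda|_I.\tag{3}$$

### Part (3)

The passage between pseudonorms and submeasures is essentially known; see [12]. We include it for completeness.

A complete Boolean algebra is separated by its order continuous submeasures if and only if it is a product of Maharam algebras. Indeed, the null ideal of such a submeasure has a largest element, and the algebra below the complement of that element is Maharam. If the submeasures separate points, the elements whose principal ideals are Maharam are therefore dense. A maximal disjoint family of them gives the product decomposition. For the converse, use the coordinate submeasures.

Let $B=[0,1]\subseteq C(S,\mathbb Z)$ be any Boolean algebra. Members of $\mathcal P$ restrict to order continuous submeasures on $B$, and each such submeasure $\nu$ arises from $\rho(x)=\nu(|x|\wedge1)$. By Proposition 4, $B$ is Hausdorff exactly when these submeasures separate points.

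The formula
$$\widehat\nu(z)=\inf\{\nu(b):b\in B,\ b\ge z\}$$
extends $\nu$ to an order continuous submeasure on the completion, as in (F1). Since $B$ is dense in its completion, separation holds for one algebra exactly when it holds for the other. This proves the Boolean assertion.

For a vector lattice $E$, the same formula extends members of $\mathcal P$ to $\widehat E$. The two lattices have isomorphic algebras of bands. We may therefore assume that $E$ is Dedekind complete and identify bands with band projections.

For $\rho\in\mathcal P$ and $e\ge0$, the map $P\mapsto\rho(Pe)$ is an order continuous submeasure. These submeasures separate points if $N=\{0\}$.

Conversely, write $[u]$ for the projection onto the band generated by $u$. Given $e>0$ and an order continuous submeasure $\nu$ with $\nu([e])>0$, put
$$\rho(x)=\inf\big\{\varepsilon>0:\nu\big([e]\wedge[(|x|-\varepsilon e)^+]\big)\le\varepsilon\big\}.$$
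This is a Riesz pseudonorm, because
$$(|x+y|-(\varepsilon+\eta)e)^+\le(|x|-\varepsilon e)^++(|y|-\eta e)^+.$$
If $x_i\downarrow0$, the projections $P_i=[e]\wedge[(x_i-\varepsilon e)^+]$ satisfy $\varepsilon P_ie\le x_i$, so $P_i\downarrow0$. Thus $\rho\in\mathcal P$. Moreover, $\rho(e)=\min\{1,\nu([e])\}>0$. Part (1) finishes the proof. ∎

The argument also shows that $N=E$ when the algebra of bands has no nontrivial Maharam factor. In that case any two nonempty $\tau_o$-open sets meet, and every order continuous map into a Hausdorff space is constant.

### A sequential version

**Theorem 6.** Suppose that a Dedekind $\sigma$-complete lattice-ordered group, or a $\sigma$-complete Boolean algebra, admits a Hausdorff topology in which order bounded monotone sequences converge to their suprema or infima. Then its $\sigma$-order continuous Riesz pseudonorms, respectively submeasures, separate points.

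No compatibility between the topology and the algebraic operations is assumed.

*Proof.* Fix $e>0$. Give $L=[0,e]$ the topology whose closed sets are those closed under suprema and infima of monotone sequences. It is finer than the given topology, hence Hausdorff. Let $\mathcal W$ now denote its open neighbourhoods of $0$.

The maps $x\mapsto x\vee a$, $x\mapsto x\oplus a$ and $x\mapsto(kx)\wedge e$ are isotone and order continuous, so they remain continuous. All the sequences to which (P) was applied now lie in $L$, so those applications remain valid. The proofs of Lemmas 1–3 therefore produce $\sigma$-order continuous pseudonorms.

Suppose all such pseudonorms vanish at $e$. For $W\in\mathcal W$, construct $x_n,y_n,X_m,X$ as in Proposition 4. By (1),
$$X_m\vee y_p\vee\dots\vee y_l\in W\qquad(m<p\le l).$$
Take the monotone limits $l\to\infty$, then $p\to\infty$, then $m\to\infty$. The closure of $W$ contains $X\vee\limsup_n y_n$. This element equals $e$, since $X\vee y_n=e$ for all $n$. Thus $0$ and $e$ cannot be separated, a contradiction. ∎

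## 5. Proof of Theorem B

A Maharam algebra $(M,\nu)$ carries the metric $\nu(x\triangle y)$. Order convergence implies metric convergence. Conversely, if $\sum\nu(x_n)<\infty$, then $\limsup x_n=0$, so $(x_n)$ is order null.

It follows that, on a product of Maharam algebras, $\lambda$ is the product of the metric topologies. Indeed, any order continuous submeasure is metrically continuous on each factor. It is also arbitrarily small on the complement of a suitable finite join of the units of the factors.

**Lemma 7.** A nontrivial atomless Maharam algebra $M$ is not metrically compact.

*Proof.* Let $H$ be an open, hence closed, subgroup of $(M,\triangle)$. Every nonzero element dominates an infinite disjoint sequence of nonzero elements. This sequence is order null, so some term belongs to $H$. Every element of $M$ is therefore the supremum of a disjoint family in $H$, and is the limit of the finite sums of that family. Hence $H=M$.

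If $M$ were compact, it would have a nontrivial continuous character. Its values would be $\pm1$, so its kernel would be a proper open subgroup. ∎

Condition (a) implies (b), since topological groups are regular. By (3), (b) implies $\tau_o=\lambda$, and this equality implies (a). As points are $\tau_o$-closed, these conditions force $\lambda$ to be Hausdorff.

By Theorem A, after collecting the atoms into one factor, we may thus assume that
$$B=2^\Gamma\times A,\qquad A=\prod_{\alpha<\kappa}M_\alpha,$$
where the $(M_\alpha,\nu_\alpha)$ are nontrivial atomless Maharam algebras. We regard the factors as principal ideals. It remains to prove that $\tau_o=\lambda$ if and only if every $M_\alpha$ is weakly $(\kappa,\infty)$-distributive.

### Sufficiency

If every factor is weakly $(\kappa,\infty)$-distributive, then so is $A$. Let $C\subseteq A$ be order closed, with $0$ in its $\lambda$-closure. We show that $0\in C$.

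For each finite $F\subseteq\kappa$ and $n\ge1$, choose $c_{F,n}\in C$ with $\nu_\alpha(c_{F,n}(\alpha))\le2^{-n}$ for $\alpha\in F$. Let $1_F$ be the join of the units of these factors. The sequence $(1_F\wedge c_{F,n})_n$ is order null, so
$$J_F=\{b\in A:b\wedge1_F\wedge c_{F,n}=0\text{ for all sufficiently large }n\}$$
is a dense ideal. The number of sets $F$ is finite or equal to $\kappa$. Hence
$$J=\Big\{b\in\bigcap_FJ_F:b\le1_F\text{ for some finite }F\Big\}$$
is a dense ideal, and $J\uparrow1$.

For each $b\in J$, some $c_b\in C$ is disjoint from $b$. The net $(c_b)_{b\in J}$ is order null, so $0\in C$. By translation, $\tau_o=\lambda$ on $A$.

Now let $U$ be a $\tau_o$-open neighbourhood of $0$ in $B$. Order convergence in $2^\Gamma$ is convergence in its compact product topology. Choose a compact neighbourhood $Q$ of $0$ in $2^\Gamma$ with $Q\times\{0\}\subseteq U$.

The set $U'=\{a\in A:Q\times\{a\}\subseteq U\}$ is $\tau_o$-open. Indeed, suppose $a_i\to a$ in order and $(p_i,a_i)\notin U$, with $p_i\in Q$. A subnet of $(p_i)$ converges to some $p\in Q$, and then $(p,a)\notin U$. Thus $U$ contains the $\lambda$-neighbourhood $Q\times U'$.

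### Necessity

Suppose that one factor, say $M_0$, is not weakly $(\kappa,\infty)$-distributive. Then $\kappa$ is infinite. Put $K=\kappa\setminus\{0\}$. There are dense ideals $J_\beta\subseteq M_0$ for $\beta\in K$, and a nonzero $b\in M_0$ that dominates no nonzero element of $\bigcap_\beta J_\beta$.

Choose $q_{\beta,n}\le b$ such that
$$b\setminus q_{\beta,n}\in J_\beta,\qquad\nu_0(q_{\beta,n})\le n^{-2}.$$
By Lemma 7, choose a sequence $(p_{\beta,n})_n$ in $M_\beta\setminus\{0\}$ with no metric cluster point. Let $C_n$ consist of all $x\in B$ satisfying these conditions:

- $x(\beta)\in\{0,p_{\beta,n}\}$ for every $\beta\in K$;
- $x(\beta)=0$ for at most $n$ indices $\beta\in K$;
- $x(0)\ge q_{\beta,n}$ whenever $\beta\in K$ and $x(\beta)=0$.

Each $C_n$ is closed in the product topology. Put
$$C=\{x:x\ge b\}\cup\bigcup_nC_n.$$
Then $0\notin C$.

For finite $F\subseteq K$ and $n\ge|F|$, some $x\in C_n$ vanishes on $F$ and on the atomic factor, and has $x(0)=\bigvee_{\beta\in F}q_{\beta,n}$. This gives $\nu_0(x(0))\le1/n$. Hence $0$ belongs to the $\lambda$-closure of $C$.

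We claim that $C$ is order closed. Since each set in its definition is closed, it suffices to consider a net $x_i\in C_{n_i}$ with $n_i\to\infty$ that order converges to some $x$. For every $\beta\in K$, eventually $x_i(\beta)=0$. Otherwise $x(\beta)$ would be a cluster point of $(p_{\beta,n})_n$. Thus, for each $\beta$, eventually $x_i\ge q_{\beta,n_i}$.

If $x\not\ge b$, order convergence gives a nonzero $c\le b\setminus x$ that is eventually disjoint from $x_i$. For each $\beta$, a sufficiently large $i$ then gives $c\le b\setminus q_{\beta,n_i}$, so $c\in J_\beta$. This contradicts the choice of $b$. Hence $x\ge b$, which proves the claim. Therefore $\tau_o\ne\lambda$.

Finally, the least $\kappa$ for which the Lebesgue measure algebra fails to be weakly $(\kappa,\infty)$-distributive is $\operatorname{add}(\mathcal N)$ [11, 524M]. This cardinal equals $\omega_1$ under CH and exceeds $\omega_1$ under MA + ¬CH. ∎

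**Corollary 8.** Let $\mu$ be the direct sum of continuum many copies of Lebesgue measure on $[0,1]$. On the unit ball of the real space $L_\infty(\mu)$, the order topology is Hausdorff but not regular. In particular, it differs from the $\sigma$-strong topology, so $\sigma$-finiteness cannot be dropped from the result of [9].

*Proof.* The order continuous functionals separate points. The indicator functions form an order closed subset on which order convergence is the Boolean one. By Theorem B this subspace is not regular, since $\operatorname{add}(\mathcal N)\le2^{\aleph_0}$. ∎

## 6. Proof of Theorem C

### Part (1)

Suppose addition is jointly $\tau_o$-continuous. Given an open neighbourhood $U_0$ of $0$, choose open neighbourhoods $U_n$ of $0$ with $U_{n+1}+U_{n+1}+U_{n+1}\subseteq U_n$. Put
$$V_n=\{x:[-|x|,|x|]\subseteq U_n\}.$$
These sets are solid and satisfy the same inclusions, by Riesz decomposition. They meet every $D\downarrow0$: otherwise we could choose $y_d\notin U_n$ with $|y_d|\le d$, obtaining an order null net outside $U_n$.

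Lemma 1 now gives $\tau_o=\lambda$, and hence $N=\{0\}$. Since $\lambda$ is always a linear topology on $E$, linearity of $\tau_o$ is equivalent to $\tau_o=\lambda$.

Call $x$ an *order cluster point* of $(x_k)$ if $x_{k_i}\to x$ in order for some net of integers $k_i\to\infty$. A sequence is *$\lambda$-bounded* if $\sup_k\rho(x_k/n)\to0$ for every $\rho\in\mathcal P$. Order bounded sequences are $\lambda$-bounded.

**Lemma 9.** If $\tau_o=\lambda$ and $E$ lacks the diagonal property, then every $\lambda$-bounded sequence in $E_+$ has an order cluster point.

*Proof.* Let $(y_{n,k})$ witness the failure of the diagonal property, and put
$$z_{n,k}=n\sum_{j\le n}|y_{j,k}|.$$
For each $u\ge0$, only finitely many $n$ admit a $k$ with $z_{n,k}\le u$. Otherwise, for every $j$ we could choose $k(j)$ with $|y_{j,k(j)}|\le u/j$.

Suppose that the positive $\lambda$-bounded sequence $(x_k)$ has no order cluster point. After deleting finitely many terms, all $x_k$ are nonzero. The set
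$$C=\{x_k/n+z_{n,k}:n,k\ge1\}$$
does not contain $0$. Choosing first $n$ and then $k$ large shows that $0$ is in its $\lambda$-closure.

An order convergent net in $C$ is eventually order bounded, so it has a subnet on which $n$ is constant. On this subnet $k$ cannot tend to infinity, since then $z_{n,k}\to0$ and $(x_k)$ would have an order cluster point. Thus a further subnet is constant, and the limit belongs to $C$. So $C$ is order closed, contradicting $\tau_o=\lambda$. ∎

Assume now that the diagonal property fails. By Lemma 9, every increasing order bounded sequence in $E_+$ has an order cluster point, which must be its supremum. Hence $E$ is Dedekind $\sigma$-complete.

Suppose some $z>0$ dominates no atom. Choose a controlled element $0<e\le z$. Since $N=\{0\}$, some $\rho\in\mathcal P$ is strictly positive on $[0,e]\setminus\{0\}$. The components of $e$ therefore form a Maharam algebra. It is atomless by Freudenthal's spectral theorem.

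By Lemma 9, every sequence of components has an order cluster point, which is again a component. The algebra is thus metrically compact, contradicting Lemma 7. Hence $E$ is atomic. ∎

### Part (2): necessity

In a Banach lattice, every norm null sequence has an order null subsequence. Therefore $\tau_o$ is coarser than the norm topology, and norm bounded sequences are $\lambda$-bounded. If the norm is order continuous, the two topologies coincide.

Suppose that $\tau_o$ is linear and the norm is not order continuous. By [14, Theorem 2.4.2], there is an order bounded disjoint sequence $(d_k)$ with $\|d_k\|\ge1$. The array $y_{n,k}=nd_k$ violates the diagonal property. By part (1), $E$ is atomic. Lemma 9, applied to $(|x_k|)$, shows that every norm bounded sequence $(x_k)$ has an order bounded subsequence.

It remains to prove Dedekind completeness. Represent $E$ as a sublattice of $\mathbb R^\Gamma$ containing the finitely supported functions. Order convergence then means pointwise convergence together with eventual order boundedness.

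We claim that $z=e1_Z$ belongs to $E$ whenever $e\in E_+$ and $Z\subseteq\Gamma$. Suppose not. Then
$$\delta:=\inf\{\|b-a\|:a,b\in E,\ a\le z\le b\}>0.$$
Indeed, suppose $a_n\le z\le b_n$ and $\|b_n-a_n\|\to0$. Since $|a_n-a_m|\le(b_n-a_n)+(b_m-a_m)$, the sequence $(a_n)$ converges in $E$, and its limit is $z$ coordinatewise.

For $n\ge2$, consider the order closed set
$$C_n=\{f\in E:f(\gamma)\in\{z(\gamma)/n,\ ne(\gamma)\}\text{ for all }\gamma\}.$$
For $f\in C_n$, put $H=\{\gamma:f(\gamma)=ne(\gamma)\}$. The elements
$$g=\frac{(f-e)^+}{n-1}=e1_H,\qquad a=n(f-ng)=z1_{\Gamma\setminus H}$$
belong to $E$ and satisfy $a\le z\le a+g$. Hence $\|f\|\ge n\|g\|\ge n\delta$.

It follows that $C=\bigcup_nC_n$ is order closed and omits $0$. However, for finite $F$, the element $f=z1_F/n+ne1_{\Gamma\setminus F}$ belongs to $C_n$. For every $\rho\in\mathcal P$,
$$\rho(f)\le\rho(e/n)+\rho(ne1_{\Gamma\setminus F}).$$
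Choosing first $n$ and then $F$ makes this arbitrarily small. This contradicts $\tau_o=\lambda$ and proves the claim.

Every function between $0$ and $e$ is an $e$-uniform limit of linear combinations of the functions $e1_Z$. By norm completeness, it belongs to $E$. Thus $E$ is an ideal of $\mathbb R^\Gamma$, and is Dedekind complete. ∎

### Part (2): sufficiency

Case (i) was settled above. In case (ii), $E$ is an ideal of $\mathbb R^\Gamma$ containing the finitely supported functions. By the countable sup property, its elements have countable support. Put
$$Q=\{x\in\mathbb R^\Gamma:x\text{ has countable support and }\|x1_F\|\le1\text{ for all finite }F\}.$$
This set contains the unit ball. It is convex, solid, pointwise bounded, and closed under pointwise limits of sequences.

We have $Q\subseteq E$. For $x\in Q$, take finite sets $F_k$ increasing to its support. A subsequence of $(x1_{F_k})$ is order bounded in $E$, so $x\in E$.

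Also, $Q$ is norm bounded. Otherwise choose $x_j\in Q$ with $\|x_j\|\ge4^j$. The pointwise sum $\sum_j2^{-j}|x_j|$ belongs to $Q$ and has norm at least $2^j$ for every $j$, which is impossible.

Call a set *s-compact* if each sequence in it has a subsequence that order converges to a point of the set. Diagonalization on countable supports, followed by (ii), shows that $Q$ is s-compact. So are the sets $Q_F=\{x\in Q:x1_F=0\}$, their scalar multiples, and finite sums of these.

Let $U$ be a $\tau_o$-open neighbourhood of $0$. It is norm open, so $K_0=\varepsilon Q\subseteq U$ for some $\varepsilon>0$.

We claim that if $K\subseteq U$ is s-compact, then $K+Q_F\subseteq U$ for some finite $F$. Otherwise, recursively choose $y_j\in K$ and $b_j\in Q$ with $y_j+b_j\notin U$. Fix an enumeration of each support when it is chosen, and require $b_j$ to vanish on the first $j$ points of the support of each earlier $b_i$. Then $b_j\to0$ pointwise. Along a subsequence, $y_j+b_j$ order converges to a point of $K$. This contradicts the closedness of $E\setminus U$.

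By induction, there are finite sets $F_1,F_2,\dots$ such that
$$K_n=\varepsilon Q+Q_{F_1}+\dots+Q_{F_n}\subseteq U.$$
The union $V=\bigcup_nK_n$ is convex, solid and absorbing. Its Minkowski functional $p$ is a lattice seminorm with $\{p<1\}\subseteq U$.

To prove that $p\in\mathcal P$, let $D\downarrow0$ and $m\ge1$. Fix $d_0\in D$ and a positive integer $r\ge m\|d_0\|$. Put $F=F_1\cup\dots\cup F_r$. For $d\le d_0$ in $D$,
$$md1_{\Gamma\setminus F}\in rQ_F\subseteq Q_{F_1}+\dots+Q_{F_r}.$$
For sufficiently small $d\in D$, we also have $md1_F\in\varepsilon Q$. Hence $p(d)\le1/m$. Thus $U$ is a $\lambda$-neighbourhood of $0$, and $\tau_o=\lambda$. ∎

### Part (3)

The first assertion follows from the necessity in (2), since a separable Dedekind complete Banach lattice has order continuous norm [14, §2.4].

If $C(K)$ has order continuous norm, then $K$ is finite. If it satisfies (ii), it is lattice isomorphic to $\ell_\infty(\Gamma)$, so $K\cong\beta\Gamma$.

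Conversely, a subset of $\ell_\infty(\Gamma)$ is order closed exactly when its intersection with each closed ball is weak\* closed. Thus $\tau_o$ is the bounded weak\* topology, which is linear by the Banach–Dieudonné theorem. ∎

### Two examples

**Example 10.** A Banach lattice can have linear order topology while having neither an order continuous norm nor a strong unit. Let $E$ be the $\ell_\infty$-sum of the spaces $\mathbb R^{n^n}$, where the $n$-th block carries the $\ell_n$-norm. Its norm is not order continuous. It has no strong unit, because the supremum of the unit vectors in the $n$-th block has norm $n$.

Given a sequence in the unit ball, pass to a subsequence $x_k=x+y_k$, where $\|x\|\le1$ and each of the first $k$ blocks of $y_k$ has norm at most $2^{-k}$. Splitting into $k<n$ and $k\ge n$ shows that the $n$-th block of $\sup_k|y_k|$ has norm at most $2n^{1/n}+1\le4$. The subsequence is therefore order bounded, and Theorem C(2) applies.

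**Example 11.** Condition (ii) alone does not imply linearity. Let $E=\ell_\infty(\omega_1)\oplus_\infty\ell_\infty^c(\omega_1)$, where the second summand consists of the bounded functions with countable support. Then $E$ satisfies (ii). Put
$$C_n=\big\{\big(n1_{[\alpha,\omega_1)},\ n^{-1}1_{[0,\alpha)}\big):\alpha<\omega_1\big\}.$$
The displayed pair depends pointwise continuously on $\alpha$ in the compact space $[0,\omega_1]$, and its value at $\omega_1$ is not in $E$. Hence $C_n$ is order closed in $E$. Its elements have norm $n$, so $\bigcup_nC_n$ is order closed and omits $0$. Choosing first $n$ and then $\alpha$ large shows that $0$ is in its $\lambda$-closure. Thus $\tau_o$ is not linear.
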